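# A short cochain proof of the 3/4 inequality for the simplicial volume of 3-manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucher, Frigerio and Pagliantini proved that every compact 3-manifold satisfies the sharp inequality $\|M,\partial M\|\ge\frac34\|\partial M\|$. We prove it by writing down one integer-valued 2-cochain and bounding its coboundary on a single tetrahedron. A small modification of the cochain gives a stronger inequality, which contains their bound $\frac54\|\partial M\|$ for incompressible boundary and computes the simplicial volume of compression bodies built on one surface.

## 1. Introduction

Let $M$ be a compact oriented manifold. Its simplicial volume $\|M,\partial M\|$ is the infimum of $|z|_1=\sum|c_\sigma|$ over the real singular chains $z=\sum c_\sigma\sigma$ representing the relative fundamental class [Gr]. It is additive over components. For nonorientable $M$ it is defined as half the simplicial volume of the orientation cover. We use the classical values $\|S_g\|=\max(0,4g-4)$ for the closed oriented surface of genus $g$ [Gr].

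The main theorem of [BFP] is the following.

**Theorem A** (Bucher–Frigerio–Pagliantini). *Every compact 3-manifold $M$ satisfies*
$$\|M,\partial M\|\ \ge\ \tfrac34\,\|\partial M\|.$$
*The constant is optimal: the handlebody $H_g$ of genus $g\ge2$ has $\|H_g,\partial H_g\|=3(g-1)=\frac34\|\partial H_g\|$.*

**Previous work.** Kuessner [Ku] had shown that $\frac43(g-1)\le\|H_g,\partial H_g\|\le 3(g-1)$. Besides Theorem A, the paper [BFP] proves the sharp bound $\frac54\|\partial M\|$ for aspherical $M$ with $\pi_1$-injective boundary. Related bounds for triangulations are in [JJST].

The only earlier proof of Theorem A that I know is the original one. It approximates a real cycle by a rational one and realizes a multiple of it as a pseudomanifold. It then passes to a connected component and modifies the cycle to remove tetrahedra with more than two boundary faces. Finally it drills out the 1-skeleton, and compares the resulting handlebody with $\partial M$ by tubing and degree estimates. If the integral cycle has degree $d$, and $t_k$ of its tetrahedra have $k$ boundary faces, the outcome is
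$$4t_0+2t_1\ge d\,\|\partial M\|,\qquad t_1+2t_2\ge d\,\|\partial M\|.$$
Adding twice the second inequality to the first gives the theorem.

**What is new.** In Section 2 we define a singular 2-cochain $\varphi$ on $M$ such that
$$\varphi([\partial M])=3\|\partial M\|\qquad\text{and}\qquad |\delta\varphi|\le4 .$$
This gives the inequality at once for every real fundamental cycle. No cycle is approximated or modified, no pseudomanifold is built, and no 3-dimensional topology is used. Apart from basic facts about closed surfaces, the only input is the Poincaré–Hopf theorem. Section 3 proves sharpness and so completes the proof of Theorem A.

Section 4, which is not needed for Theorem A, uses the same cochain to prove the following result. To my knowledge it is new.

**Theorem B.** *Let $N$ be a compact, possibly disconnected 3-manifold whose boundary components are $\pi_1$-injective. Let $M$ be obtained from $N$ by attaching finitely many (possibly zero) disjoint 1-handles. Then*
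$$\|M,\partial M\|\ \ge\ \tfrac34\|\partial M\|+\tfrac12\|\partial N\|.$$
*Equality holds for the compression body $C_{g,m}$ obtained from $N=S_g\times[0,1]$, $g\ge1$, by attaching $m\ge 0$ orientable 1-handles to $S_g\times\{1\}$. Thus*
$$\|C_{g,m},\partial C_{g,m}\|=10(g-1)+3m .$$

The case $M=N$ is the $\frac54$ bound of [BFP], without the asphericity hypothesis.

**Sources of the ideas.** The estimate for translation numbers in §2.1 is the one behind the Milnor–Wood inequality [Mi, Wo]. The $\{0,1\}$-valued Euler cocycle in §2.2 is classical; see [Gh]. We prove what we need about both. The new step is to extend the Euler cocycle from $\partial M$ to $M$ by taking translation numbers of holonomies. The weights in $\varphi$ mirror the combination of the two inequalities of [BFP] displayed above. The upper bounds follow the method of triangulations and coverings used in [Ku, BFP].

## 2. Proof of the inequality in Theorem A

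Passing to the orientation cover doubles both sides, so we assume that $M$ is oriented.

### 2.1. Translation numbers

Fix a closed oriented hyperbolic surface $\Sigma=\mathbb H^2/\Gamma$ of genus 2. Identify the circle at infinity with $\mathbb R/\mathbb Z$, oriented counterclockwise. Let $G$ be the group of all lifts to $\mathbb R$ of elements of $\Gamma$. Its elements are increasing homeomorphisms of $\mathbb R$, and the integer translations form a central subgroup $\mathbb Z\subset G$.

Every element of $\Gamma$ fixes a point of the circle. So for each $u\in G$ there are $x\in\mathbb R$ and $r(u)\in\mathbb Z$ with $u(x)=x+r(u)$. The map $y\mapsto u(y)-r(u)$ preserves each interval $[x+j,x+j+1)$ with $j\in\mathbb Z$. Hence
$$|u(y)-y-r(u)|<1\qquad\text{for all }y\in\mathbb R. \tag{1}$$
In particular $r(u)$ does not depend on $x$. It is clearly invariant under conjugation.

Put $D(u,v)=r(uv)-r(u)-r(v)$. Then
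$$|D(u,v)|\le1,\qquad\text{and}\qquad D(u,v)=0\ \text{ if one of }u,\ v,\ uv\text{ lies in }\mathbb Z. \tag{2}$$
For the first claim, choose $y$ with $uv(y)=y+r(uv)$. Applying (1) to $v$ at $y$ and to $u$ at $v(y)$ shows that the integer $|D(u,v)|$ is less than 2. In the second claim $u$ and $v$ have a common fixed point on the circle, and their displacements at a lift of that point add.

### 2.2. Holonomy of triangles

From now on edges, triangles and tetrahedra are singular simplices. Choose a lift $\tilde p\in\mathbb H^2$ of each point $p\in\Sigma$. An edge $e$ in $\Sigma$ from $p$ to $q$ lifts to a path from $\tilde p$ to $\gamma_e\tilde q$, for a unique $\gamma_e\in\Gamma$. Label $e$ by the lift $a_e\in G$ of $\gamma_e$ with $a_e(0)\in[0,1)$.

Choose $f:\partial M\to\Sigma$ to be an orientation-preserving covering of degree $g-1$ on each component of genus $g\ge2$, and constant on the other components. Then
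$$f_*[\partial M]=\tfrac14\|\partial M\|\,[\Sigma]. \tag{3}$$
Give each edge $e$ in $\partial M$ the label of $f\circ e$. Label every other edge of $M$ by the identity.

For a triangle $\tau$ in $\Sigma$ or in $M$, with edge labels $a_{01},a_{12},a_{02}$, define
$$h(\tau)=a_{01}a_{12}a_{02}^{-1},\qquad \varepsilon(\tau)=r(h(\tau)),\qquad \beta(\tau)=1-2\varepsilon(\tau).$$
Call $\tau$ *flat* if its holonomy $h(\tau)$ lies in $\mathbb Z$. All triangles in $\Sigma$ are flat, because they lift to $\mathbb H^2$. Hence all triangles in $\partial M$ are flat.

The map $h(\tau)$ sends $a_{02}(0)\in[0,1)$ to $a_{01}a_{12}(0)\in[0,2)$. So a flat triangle has $\varepsilon(\tau)\in\{0,1\}$, that is,
$$|\beta(\tau)|=1\qquad\text{if }\tau\text{ is flat}. \tag{4}$$
Note also that the constant 2-cochain 1 is the coboundary of the constant 1-cochain 1. It therefore vanishes on cycles, and $\delta\beta=-2\,\delta\varepsilon$.

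**Lemma 1.** $\beta([\partial M])=\|\partial M\|$.

*Proof.* By (3), it suffices to check the classical formula $\varepsilon([\Sigma])=-2$. Triangulate $\Sigma$ and order the vertices. A unit tangent vector at a point of $\mathbb H^2$ is determined by the point at infinity at which it aims. Along the lift of each edge $e$ from $\tilde p$ to $\gamma_e\tilde q$, let this point move along the interval $[0,a_e(0)]$. This defines a unit vector field on the 1-skeleton of $\Sigma$. Its winding number around a triangle $\tau$ is $a_{01}a_{12}(0)-a_{02}(0)=\varepsilon(\tau)$. By Poincaré–Hopf, the sum of these numbers with orientation signs is $\chi(\Sigma)=-2$. ∎

### 2.3. The cochain

Define a 2-cochain on $M$ by
$$\varphi(\tau)=\begin{cases}3\beta(\tau)&\text{if }\tau\text{ is flat},\\ \beta(\tau)&\text{otherwise.}\end{cases}$$

**Lemma 2.** $|\delta\varphi(\sigma)|\le4$ *for every tetrahedron $\sigma$ in $M$.*

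*Proof.* Let $a_{ij}$ be the edge labels of $\sigma$, and let $\tau_i$ be the face opposite vertex $i$. Put $u_0=a_{01}h(\tau_0)a_{01}^{-1}$, and $u_i=h(\tau_i)$ for $i=1,2,3$. Then $r(u_i)=\varepsilon(\tau_i)$, and $u_i\in\mathbb Z$ exactly when $\tau_i$ is flat. Multiplying out gives
$$u_3u_1=a_{01}a_{12}a_{23}a_{03}^{-1}=u_0u_2. \tag{5}$$
Therefore
$$\delta\varepsilon(\sigma)=r(u_0)-r(u_1)+r(u_2)-r(u_3)=D(u_3,u_1)-D(u_0,u_2).$$

Let $k$ be the number of flat faces of $\sigma$. By (2), each $D$-term has absolute value at most 1, and one of them vanishes if $k=1$. If $k\ge2$, both vanish: either each of the products $u_3u_1$ and $u_0u_2$ has a factor in $\mathbb Z$, or their common value lies in $\mathbb Z$.

Suppose $k\le2$. We have shown that $|\delta\beta(\sigma)|\le2(2-k)$. By (4), $\varphi$ and $\beta$ differ by $\pm2$ on each flat face, and they agree on the other faces. So
$$|\delta\varphi(\sigma)|\le 2(2-k)+2k=4 .$$

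Suppose $k\ge3$. Then (5) forces all four faces to be flat, so $\delta\varphi(\sigma)=3\,\delta\beta(\sigma)=0$. ∎

Now let $z$ be any real relative fundamental cycle of $M$. Then $\partial z$ is a fundamental cycle of $\partial M$, and all its triangles are flat. The two lemmas give
$$3\|\partial M\|=\varphi(\partial z)=\delta\varphi(z)\le4\,|z|_1 .$$
Taking the infimum over $z$ proves the inequality in Theorem A. ∎

## 3. Sharpness

We use two immediate consequences of the definition, for a compact oriented 3-manifold $X$.

* If $X$ is glued from $n$ embedded tetrahedra by affine identifications of faces, then ordering its vertices gives a fundamental cycle. So $\|X,\partial X\|\le n$.
* If $X'\to X$ is a $d$-sheeted covering, then pushing cycles forward gives $d\,\|X,\partial X\|\le\|X',\partial X'\|$.

Cut a prism with ends $p_0p_1p_2$ and $q_0q_1q_2$ into the three tetrahedra
$$p_0p_1p_2q_2,\qquad p_0p_1q_1q_2,\qquad p_0q_0q_1q_2 .$$
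Its sides contain the disjoint triangles $p_1p_2q_2$ and $p_0q_0q_1$. Start with one prism. Then, $g$ times in succession, attach a new prism as an orientable 1-handle, gluing its ends to these two triangles of the preceding prism. This builds $H_g$ from $3g+3$ embedded tetrahedra.

For $g\ge2$, a connected $d$-sheeted cover of $H_g$ is $H_{d(g-1)+1}$. Hence
$$d\,\|H_g,\partial H_g\|\le 3d(g-1)+6\qquad\text{for all }d\ge1 .$$
Letting $d\to\infty$ gives $\|H_g,\partial H_g\|\le3(g-1)=\frac34\|\partial H_g\|$. Together with Section 2, this proves Theorem A. ∎

## 4. Proof of Theorem B

### 4.1. The inequality

The hypotheses pass to components and to orientation covers, so we assume that $M$ is connected and oriented. We keep the cochain $\varphi$, and first note that
$$|\varphi|\le3. \tag{6}$$
Indeed, we saw in §2.2 that $h(\tau)$ displaces some point by an amount in $(-1,2)$. So (1) gives $-1\le\varepsilon(\tau)\le2$, and thus $|\beta|\le3$. Together with (4), this proves (6).

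Let $W\subset M$ be the union of $\partial N$ and the solid handles. Then $\partial M\subset W$, and $[\partial M]=[\partial N]$ in $H_2(W;\mathbb R)$. Choose a map $\partial N\to\Sigma$ as in (3), and extend it over the handles to a map $F:W\to\Sigma$.

Let $\omega(x,y,z)$ be the signed area of the geodesic triangle with vertices $x,y,z\in\mathbb H^2$, divided by $\pi$. It is a $\Gamma$-invariant cocycle with $|\omega|\le1$. Evaluating it on the vertices of lifted triangles gives a singular cocycle on $\Sigma$, with $\omega([\Sigma])=\operatorname{area}(\Sigma)/\pi=4$. Therefore
$$F^*\omega([\partial M])=F^*\omega([\partial N])=\|\partial N\|. \tag{7}$$

Call a component $B$ of the preimage of $W$ in the universal cover $\widetilde M$ a *wall*. The space $\widetilde M$ consists of universal covers of components of $N$, joined by handles in the pattern of a tree. By hypothesis, the boundary components of these pieces are simply connected. So each wall consists of simply connected surfaces joined by handles in the pattern of a tree, and is itself simply connected.

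Thus $F$ lifts to a map $F_B:B\to\mathbb H^2$, equivariant for a homomorphism from the stabilizer of $B$ in $\pi_1M$ to $\Gamma$. This stabilizer acts freely on $\widetilde M$. So we can extend $F_B$, one orbit at a time, to an equivariant map of sets $F_B:\widetilde M\to\mathbb H^2$. (Compare the extension of cocycles by projections in [BBFIPP].) Put
$$\omega_B(x_0,x_1,x_2)=\omega(F_Bx_0,F_Bx_1,F_Bx_2).$$
Do this for one wall in each $\pi_1M$-orbit, and translate by deck transformations. We obtain a $\pi_1M$-equivariant family of cocycles $\omega_B:\widetilde M^3\to[-1,1]$, one for each wall.

For a triangle $\tau$ in $M$, let $x=(x_0,x_1,x_2)$ be the vertices of a lift. Counting vertices with multiplicity, define
$$\Phi(\tau)=\begin{cases}\varphi(\tau)+2\omega_B(x)&\text{if all three vertices lie in one wall }B,\\ \omega_B(x)&\text{if exactly two vertices lie in one wall }B,\\ 0&\text{otherwise.}\end{cases}$$
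This does not depend on the lift. We claim that $|\delta\Phi(\sigma)|\le4$ for every tetrahedron $\sigma$. Consider the vertices of a lift of $\sigma$.

* If all four lie in one wall $B$, then $\delta\Phi(\sigma)=\delta\varphi(\sigma)$, because $\delta\omega_B=0$. Lemma 2 applies.
* If exactly three lie in one wall $B$, then $\Phi-\omega_B$ vanishes on three faces and equals $\varphi+\omega_B$ on the fourth. So $|\delta\Phi(\sigma)|\le3+1$ by (6).
* Otherwise $|\Phi|\le1$ on each of the four faces.

On $\partial M$ we have $\Phi=\varphi+2F^*\omega$. By Lemma 1 and (7), every relative fundamental cycle $z$ therefore satisfies
$$3\|\partial M\|+2\|\partial N\|=\Phi(\partial z)=\delta\Phi(z)\le4\,|z|_1 .$$
This proves the inequality in Theorem B.

### 4.2. Compression bodies

For $M=C_{g,m}$ we have $\|\partial N\|=8(g-1)$ and $\|\partial M\|=8(g-1)+4m$. So the lower bound just proved is $10(g-1)+3m$.

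For the upper bound, view the sphere as the double of a square $Q$. Take its cyclic $(g+1)$-fold cover branched at the four corners, with monodromies $1,-1,1,-1\in\mathbb Z/(g+1)$. This cover has 4 vertices, $4g+4$ edges and $2g+2$ squares, so it is $S_g$. The resulting map $S_g\to Q$ is a homeomorphism on each square.

Pull back the standard decomposition of the cube $Q\times[0,1]$ into five tetrahedra. This decomposes $S_g\times[0,1]$ into $10g+10$ embedded tetrahedra. Gluing on the handlebody $H_m$ of Section 3 along one boundary triangle builds $C_{g,m}$ from $10g+3m+13$ embedded tetrahedra.

A connected $d$-sheeted cover of $S_g\times[0,1]$ extends over the handles to a $d$-sheeted cover $C_{d(g-1)+1,\,dm}\to C_{g,m}$. Hence
$$d\,\|C_{g,m},\partial C_{g,m}\|\le 10d(g-1)+3dm+23 .$$
Letting $d\to\infty$ completes the proof. ∎
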